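\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\let\le=\leqslant
\let\ge=\geqslant
\def\CC{\mathbb C}\def\DD{\mathbb D}\def\NN{\mathbb N}
\def\RR{\mathbb R}\def\ZZ{\mathbb Z}
\def\cH{\mathcal H}\def\cF{\mathcal F}
\def\dd{\mathrm d}
\def\eps{\varepsilon}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Periods and oblique poles of \ $\int_X|f|^{2\lambda}|t|^{2\mu}\ \square$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Barlet and Maire on oblique polar lines of
$\int|f|^{2\lambda}|t|^{2\mu}\square$, where $f$ is a holomorphic germ in $\CC^{n+1}$ and $t$ is a coordinate.
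The monodromy along a branch of the critical locus provides a form $f^\lambda t^\mu\omega$ with a non-zero period,
and the Dolbeault lemma shows that such a period forces an oblique pole.
Interaction of strata is not used, and two of the four hypotheses of the theorem are removed.
Two examples are given.
\end{abstract}

\maketitle

\section*{Introduction}

For a holomorphic germ $f$ at the origin of $\CC^{n+1}$, Barlet proved in \cite{B84} that every eigenvalue of the monodromy gives rise to poles of $\int|f|^{2\lambda}\square$. If one adds a coordinate $t$, the meromorphic extension of
$$Z(\lambda,\mu):=\int_X|f|^{2\lambda}|t|^{2\mu}\,\square$$
has its poles along lines. Barlet and Maire \cite{BM} found a geometric source of \emph{oblique} polar lines, that is, of polar lines parallel to neither axis.

In their setting the critical locus $S$ of $f$ and the set $\{\dd f\wedge\dd t=0\}$ are curves, and $t:S\to\DD$ is proper and finite, vanishes only at $0$, and is a covering over $\DD^*$. Let $S_0$ be a branch of $S$, and let $H$ be the cohomology in degree $n-1$ of the Milnor fibre of $f$ at a generic point of $S_0$. Two commuting automorphisms act on $H$: the monodromy $T$ of $f$, and the monodromy $\Theta$ obtained by turning around the origin in $S_0$. The main result of \cite{BM}, Theorem 3.2, gives an oblique polar line through $(\lambda_0-j,-l/k)$, for some $j\in\NN$ and some integer $l\in[1,k-1]$, under four conditions:
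\begin{enumerate}[(a)]
\item the poles of $\int|f|^{2\lambda}\square$ in $\lambda_0-\NN$ are at most simple;
\item on the generalized eigenspace of $T$ for $e^{2\pi i\lambda_0}$, the map $\Theta$ has an eigenvalue $\zeta$ which is a primitive $k$-th root of unity, $k\ge2$;
\item the degree $d$ of $t$ on $S_0$ is prime to $k$;
\item $e^{2\pi i\lambda_0}$ is not an eigenvalue of the monodromy on $H^{n-1}$ of the Milnor fibre of $f(x,\tau^k)$ at $0$.
\end{enumerate}
The proof in \cite{BM} passes to the cover $t=\tau^k$, obtains a double pole there from the theory of interaction of strata \cite{B91}, and brings this pole back down.

The closest later work is that of Budur, Shi and Zuo \cite{BSZ}. For any finite family of functions, they identify the exponential of the polar locus with the support of Sabbah's specialization complex, by reduction to the one variable theorem of \cite{B84}. To reach the above statement by this route, one must in addition place the given point on an oblique component of the support, since a vertical component passes through it in any case.

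\smallskip

We give here a direct proof, which uses none of these results. It needs neither (a) nor (d), and (c) only serves to choose the exponent of $t$ (see Theorem \ref{Thm:main} and Corollary \ref{Cor:BM}). There are two steps. In paragraph \ref{sect:periods} we show that a form $f^\lambda t^\mu\omega$, with $\omega$ holomorphic of degree $n+1$ and $\mu\notin\ZZ$, can have a non-zero period only if there is an oblique pole. In paragraph \ref{sect:monodromy} we obtain such a form from (b). Besides resolution of singularities, the tools are the Milnor fibration, elementary sheaf cohomology, the Dolbeault lemma and Cartan's Theorem B.

Two ideas are borrowed. The use of the Dolbeault lemma to turn a holomorphic representative of a class into an antiholomorphic one, when a pole is absent, comes from \cite{B84}. The vanishing of periods by shrinking cycles is the idea of Malgrange's positivity theorem \cite{Ma}. What we add is, first, to treat the two exponents differently. A fixed power of $\bar f$ removes the vertical pole, after which the exponent of $\bar t$ can be moved as far as we like. Secondly, we work in top degree, where every holomorphic form is closed. A form defined near $S_0\setminus\{0\}$ then has only to be approximated, and the question of extending sections across the origin does not arise.

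\section{Polar lines of \ $\int_X|f|^{2\lambda}|t|^{2\mu}\ \square$}

Throughout, $n\ge1$, $m:=n+1$, and $(x_1,\dots,x_n,t)$ are the coordinates of $\CC^m$. The function $f$ is holomorphic near the closure of a bounded open neighbourhood $X$ of $0$, and its germ at $0$ is non-zero, with $f(0)=0$. We start from the classical result which gives a meaning to $Z$.

\begin{Thm}[\cite{BG}, \cite{At}]\label{Thm:BG}
The current valued function $Z$, holomorphic for $\Re\lambda>0$, $\Re\mu>0$, extends meromorphically to $\CC^2$. Its poles lie on a locally finite family of lines $\{a\lambda+b\mu+c=0\}$, with $a,b,c\in\NN$ and $(a,b)\ne(0,0)$.
\end{Thm}

For a test form $\phi$, the polar set of $\langle Z,\phi\rangle$ is a hypersurface, hence a union of some of these lines. A line is \emph{polar} if it occurs for some $\phi$, and \emph{oblique} if $ab\ne0$. The following propagation of poles is well known.

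\begin{Lem}\label{Lem:shift}
If an oblique polar line meets $(\lambda_0,\mu_0)+\ZZ^2$, then for every large $j\in\NN$ there is an oblique polar line through $(\lambda_0-j,\mu_0)$.
\end{Lem}

\begin{proof}
Since $|f|^2Z(\lambda,\mu)=Z(\lambda+1,\mu)$ and $|t|^2Z(\lambda,\mu)=Z(\lambda,\mu+1)$, the translates of a polar line by $-\NN^2$ are polar. Our line is stable under translation by $(-b,a)$, with $a>0$. So it contains a point $(\lambda_0+p,\mu_0+q)$ with $p\in\ZZ$ and $q\in\NN$. For $j\ge -p$, translate it by $-(p+j,q)$.
\end{proof}

\begin{Lem}\label{Lem:holo}
Let $\lambda_1\in\RR$, $\mu_1\in\RR\setminus\ZZ$, and let $N\in\NN$ satisfy $2\lambda_1+N>0$. If no oblique polar line passes through $(\lambda_1,\mu_1)$, then $\bar f^NZ$ is holomorphic near this point.
\end{Lem}

\begin{proof}
Fix a test form $\phi$ and put $\psi:=\bar f^N\phi$. We have to show that $\langle Z,\psi\rangle$ has no pole along $\{\lambda=\lambda_1\}$ or $\{\mu=\mu_1\}$.

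The integral defining $\langle Z,\psi\rangle$ converges and is holomorphic for $2\Re\lambda+N>0$, $\Re\mu>0$. This domain meets the first line, which is therefore excluded.

Take $q\in\NN^*$ with $\mu_1+q>0$. For $\Re\lambda>q$ the function $|f|^{2\lambda}$ is of class $C^{2q}$, and integration by parts gives
$$(\mu+1)^2\cdots(\mu+q)^2\,\langle Z,\psi\rangle=\int_X|t|^{2(\mu+q)}\,(\partial_t\partial_{\bar t})^q\big(|f|^{2\lambda}\psi\big).$$
The right hand side is holomorphic for $\Re\lambda>q$, $\Re\mu>-q$. As $\mu_1\notin\ZZ$, the second line is excluded too.
\end{proof}

The value of $\bar f^NZ$ at $(\lambda_1,\mu_1)$ is then a weak limit of currents, hence a current.

\section{Periods and oblique lines}\label{sect:periods}

We now fix $(\lambda_0,\mu_0)\in\RR^2$. Let $B$ be an open ball centred at $0$ with $\bar B\subset X$, and put
$$U:=B\setminus\{ft=0\}.$$
A \emph{twisted} form or current on an open subset of $U$ is the product of an ordinary one by the multivalued function $f^{\lambda_0}t^{\mu_0}$. This notion depends only on $(\lambda_0,\mu_0)$ modulo $\ZZ^2$. Let $L:=\CC\cdot f^{-\lambda_0}t^{-\mu_0}$ be the local system spanned by the branches of $f^{-\lambda_0}t^{-\mu_0}$.

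By de Rham's theorem, smooth twisted forms and twisted currents, with the differential $\dd=\dd'+\dd''$, both compute the cohomology of $L$. On a Stein open set, so do holomorphic twisted forms. A closed twisted form is exact if and only if its periods vanish. Periods are taken over \emph{twisted cycles}, which are finite smooth singular cycles whose simplices carry a branch of $f^{\lambda_0}t^{\mu_0}$.

The first lemma says that a high power of $t$ kills all periods, even in the presence of a given negative power of $f$.

\begin{Lem}\label{Lem:shrink}
If $B$ is small enough, there is a constant $C>0$ with the following property. Let $u\beta$ be a closed twisted $m$-form on $U$, where $\beta$ is a smooth form on $B$ and $u$ is a multivalued function with $|u|=|f|^a|t|^b$. If $b>C(1+|a|)$, then $u\beta$ is exact.
\end{Lem}

\begin{proof}
Blow up the origin, then resolve the total transform of $\{ft=0\}$ by \cite{Hi}. We obtain a proper holomorphic map $\pi$ from a manifold onto a neighbourhood of $0$, which is an isomorphism over $\{ft\ne0\}$. Each point of $\pi^{-1}(0)$ is the centre of a chart $y$ in which $f$ and $t$ are monomials times units, and the ideal $(x_1,\dots,x_n,t)$ is generated by a monomial $y^c$ with $c\neq0$. In this chart $\rho:=\|\pi\|^2$ is the product of $|y^c|^2$ and a smooth positive function.

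Choose $\nu$ with $c_\nu\ge1$, and consider in the chart the real vector field
$$v=-y_\nu\,\partial/\partial y_\nu-\bar y_\nu\,\partial/\partial\bar y_\nu .$$
After shrinking the chart, $v(\log|f|)$ and $v(\log|t|)$ are bounded, and
$$v(\log\rho)=-2c_\nu+O(|y_\nu|)\le-1 .$$
If $B$ is small, finitely many such charts cover the compact set $\pi^{-1}(\bar B)$. A partition of unity then gives a smooth vector field $v$ near this set, and a constant $A>0$, such that
$$v(\rho)\le-\rho,\qquad \big|v(\log|f|)\big|\le A,\qquad \big|v(\log|t|)\big|\le A .$$
By the first inequality, the flow $\Phi_s$ of $v$ is defined on $\pi^{-1}(B)$ for all $s\ge0$, and $\rho\circ\Phi_s\le e^{-s}\rho$. By the other two, it preserves $\pi^{-1}(U)$, which we identify with $U$. Fix a Riemannian metric near $\pi^{-1}(\bar B)$. Increasing $A$, we have $\|\dd\Phi_s\|\le e^{As}$ by Gronwall's lemma.

Let $\Gamma$ be a twisted $m$-cycle in $U$. The flow carries it to homologous twisted cycles $\Gamma_s$. They stay in a compact subset of $\pi^{-1}(B)$, on which $\pi^*\beta$ is bounded. The volume of $\Gamma_s$ is $O(e^{mAs})$, and on $\Gamma_s$ we have $|f|^a=O(e^{A|a|s})$ and $|t|\le\rho^{1/2}=O(e^{-s/2})$. Hence, for $b>0$,
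$$\int_\Gamma u\beta=\int_{\Gamma_s}u\beta=O\big(e^{(mA+A|a|-b/2)s}\big).$$
Take $C:=2mA$. The exponent is then negative, so the period is zero.
\end{proof}

\begin{Prop}\label{Prop:criterion}
Let $B$ be as in Lemma \ref{Lem:shrink}, and let $\mu_0\notin\ZZ$. Assume that for some $(\lambda_1,\mu_1)\in(\lambda_0,\mu_0)+\ZZ^2$ and some holomorphic $m$-form $\omega$ on $B$, the twisted form
$$\alpha:=f^{\lambda_1}t^{\mu_1}\omega$$
has a non-zero period in $U$. Then an oblique polar line passes through $(\lambda_1,\mu_1-M)$ for every large $M\in\NN$.
\end{Prop}

\begin{proof}
Fix $N\in\NN$ with $2\lambda_1+N>0$. For $M,q\in\NN$ put
$$a_q:=-\lambda_1-N-q,\qquad b_q:=M-\mu_1-q,\qquad u_q:=\bar f^{\,a_q}\,\bar t^{\,b_q}.$$
The functions $u_q=|f|^{2a_q}|t|^{2b_q}f^{-a_q}t^{-b_q}$ are twisted. Since $a_m$ does not depend on $M$, for every large $M$ we have
\begin{equation}\label{E:large}
b_m>C(1+|a_m|).
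\end{equation}
Suppose that for such an $M$ no oblique polar line passes through $(\lambda_1,\mu_1-M)$. We shall show that $\alpha$ is exact, which is a contradiction.

Define differential operators on the currents of $B$ by
$$D_qR:=\bar f\,\bar t\;\dd''R+\big(a_q\,\bar t\,\dd\bar f+b_q\,\bar f\,\dd\bar t\,\big)\wedge R .$$
On $U$ we have
\begin{equation}\label{E:conj}
\dd'(u_qR)=u_q\,\dd'R,\qquad \dd''(u_qR)=u_{q+1}\,D_qR .
\end{equation}
Therefore
\begin{equation}\label{E:comm}
D_{q+1}D_q=0,\qquad \dd'D_q=-D_q\,\dd' .
\end{equation}
These are identities between differential operators with smooth coefficients on $B$. As $U$ is dense, they hold on all of $B$.

By Lemma \ref{Lem:holo}, the family of $(m,0)$-currents on $B$
$$R(\lambda,\mu):=\bar f^N Z(\lambda,\mu)\,t^M\omega$$
is holomorphic at $(\lambda_1,\mu_1-M)$. Let $R_0$ be its value at this point. On $U$ we have $u_0R_0=\alpha$. The identity
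$$\bar f\,\bar t\;\dd''R(\lambda,\mu)=\big((\lambda+N)\,\bar t\,\dd\bar f+\mu\,\bar f\,\dd\bar t\,\big)\wedge R(\lambda,\mu)$$
holds when $\Re\lambda$ and $\Re\mu$ are large. By analytic continuation it gives $D_0R_0=0$ on $B$. Also $\dd'R_0=0$ for reasons of type.

We now use the Dolbeault lemma for currents on a ball (see \cite{De}): a $\dd'$-closed current of type $(p,q)$ is $\dd'$-exact if $p\ge1$, and is an antiholomorphic form if $p=0$. Let $q<m$, and suppose we have a current $R_q$ of type $(m-q,q)$ on $B$ with $\dd'R_q=0$ and $D_qR_q=0$. Write $R_q=\dd'W_q$, with $W_q$ of type $(m-q-1,q)$, and put
$$R_{q+1}:=-D_qW_q .$$
By (\ref{E:comm}) we have $\dd'R_{q+1}=D_qR_q=0$ and $D_{q+1}R_{q+1}=0$, so the construction continues. By (\ref{E:conj}),
$$\dd(u_qW_q)=u_qR_q-u_{q+1}R_{q+1}\quad\text{on }U .$$
Summing over $q$, we see that $\alpha$ is cohomologous on $U$ to $u_mR_m$. But $R_m$ is $\dd'$-closed of type $(0,m)$, so it is an antiholomorphic form on the whole ball $B$. By (\ref{E:large}) and Lemma \ref{Lem:shrink}, $u_mR_m$ is exact, and so is $\alpha$.
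\end{proof}

\section{Monodromy along a branch}\label{sect:monodromy}

Let $\cH^q$ be the $q$-th cohomology sheaf of the nearby cycles of $f$. It is a constructible sheaf on $\{f=0\}$ whose stalk at a point is the $H^q$ of the Milnor fibre at that point, and the monodromy $T$ of $f$ acts on it (see \cite[Chapter 4]{Di}).

Let $S_0\subset\{f=0\}$ be any irreducible germ of curve at $0$ not contained in $\{t=0\}$, and let $d$ be the degree of $t$ on $S_0$. For small $r>0$, the set
$$K:=S_0\cap\{|t|=r\}$$
is a circle along which $t$ turns $d$ times, and the $\cH^q|_K$ are local systems of finite rank. Let $H$ be a fibre of $\cH^{n-1}|_K$ and let $\Theta$ be its monodromy, which commutes with $T$. We take both $T$ and $\Theta$ to be parallel transport along positively oriented loops. For real $\lambda_0,\mu_0$, consider the condition
\begin{equation}\label{E:hyp}
\begin{gathered}
e^{2\pi id\mu_0}\text{ is an eigenvalue of $\Theta$ on the generalized}\\
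\text{eigenspace of $T$ in $H$ for the eigenvalue }e^{2\pi i\lambda_0}.
\end{gathered}
\end{equation}
Geometrically, it allows a cycle of the Milnor fibre to be swept over the torus on which $f$ turns around $0$ and the base point runs along $K$. This is the origin of the period below.

\begin{Prop}\label{Prop:period}
Assume $(\ref{E:hyp})$ and let $B$ be small enough. Then there are $(\lambda_1,\mu_1)\in(\lambda_0,\mu_0)+\ZZ^2$ and a holomorphic $m$-form $\omega$ on $B$ such that $f^{\lambda_1}t^{\mu_1}\omega$ has a non-zero period in $U$.
\end{Prop}

\begin{proof}
Take $B$ so small that $S_0\cap\bar B$ is defined by functions $h_1,\dots,h_e$ holomorphic near $\bar B$, and that $t$ vanishes on it only at $0$. Then take $r$ so small that $K\subset B$.

We first show that
\begin{equation}\label{E:nonzero}
H^m(P\cap U,L)\ne0\quad\text{for every small open neighbourhood $P$ of $K$.}
\end{equation}
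Let $\iota:U\to B$ be the inclusion and put $\cF:=(R^n\iota_*L)|_K$. We have $L=\CC f^{-\lambda_0}\otimes E$, where $E:=\CC t^{-\mu_0}$ is a local system on a full neighbourhood of $K$. The Wang sequence of the Milnor fibration, with coefficients in $\CC f^{-\lambda_0}$, gives on $K$ the exact sequence
$$0\to\Coker\big(T-e^{2\pi i\lambda_0};\cH^{n-1}\big)\otimes E\to\cF\to\Ker\big(T-e^{2\pi i\lambda_0};\cH^{n}\big)\otimes E\to0 .$$
It is a sequence of sheaves because it comes from the infinite cyclic covering defined by $\log f$, which does not depend on the point of $K$. In particular $\cF$ is a local system of finite rank.

By (\ref{E:hyp}), $H$ has a non-zero direct summand, with a complement stable under $T$ and $\Theta$, on which both $T-e^{2\pi i\lambda_0}$ and $\Theta-e^{2\pi id\mu_0}$ are nilpotent. The first map is not onto on this summand, so $\Theta$ has the eigenvalue $e^{2\pi id\mu_0}$ on the cokernel above. The monodromy of $E$ along $K$ is $e^{-2\pi id\mu_0}$. Hence the monodromy of $\cF$ has the eigenvalue $1$, and $H^1(K,\cF)\ne0$.

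Sheaves on a circle have no cohomology in degrees $\ge2$. The hypercohomology spectral sequence therefore gives an injection
$$H^1(K,\cF)\hookrightarrow \mathbb H^{n+1}\big(K,(R\iota_*L)|_K\big)=\varinjlim_{P\supset K}H^m(P\cap U,L),$$
where the equality holds because $K$ is compact. This proves (\ref{E:nonzero}).

For $0<\eps<r$, the sets
$$P:=\big\{p\in B:\ |h_1(p)|<\eps,\ \dots,\ |h_e(p)|<\eps,\ \big||t(p)|-r\big|<\eps\big\}$$
form a basis of neighbourhoods of $K$. Choose one satisfying (\ref{E:nonzero}) and put $Q:=P\cap U=P\setminus\{f=0\}$. The map $p\mapsto(p,h(p),t(p),f(p))$ embeds $Q$ as a closed submanifold of the Stein domain
$$\Omega:=B\times\{|w|<\eps\}^e\times\{r-\eps<|w|<r+\eps\}\times\CC^* .$$
Thus $Q$ is Stein. By (\ref{E:nonzero}) there are a holomorphic function $G$ on $Q$ and a twisted cycle $\Gamma$ in $Q$ such that
$$\int_\Gamma f^{\lambda_0}t^{\mu_0}\,G\;\dd x_1\wedge\dots\wedge\dd x_n\wedge\dd t\ne0 .$$
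By Cartan's Theorem B, holomorphic functions on a closed submanifold of a Stein manifold extend to the whole manifold (see \cite[Chapter VII]{Ho}). Extend $G$ to $\Omega$ and expand it in a Laurent series in the last $e+2$ variables. Restricting to $Q$, we get
$$G=\sum_{\kappa\in\NN^e,\ (a,b)\in\ZZ^2}G_{\kappa,a,b}\,h^\kappa f^at^b,\qquad G_{\kappa,a,b}\in\mathcal O(B),$$
with uniform convergence on the support of $\Gamma$. At least one term has a non-zero period on $\Gamma$. For this term take $(\lambda_1,\mu_1)=(\lambda_0+a,\mu_0+b)$ and $\omega=G_{\kappa,a,b}\,h^\kappa\,\dd x_1\wedge\dots\wedge\dd x_n\wedge\dd t$.
\end{proof}

\begin{Thm}\label{Thm:main}
Let $\lambda_0\in\RR$ and $\mu_0\in\RR\setminus\ZZ$ satisfy $(\ref{E:hyp})$. Then for every large $j\in\NN$, the meromorphic extension of $\int_X|f|^{2\lambda}|t|^{2\mu}\square$ has an oblique polar line through $(\lambda_0-j,\mu_0)$.
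\end{Thm}

\begin{proof}
Take $B$ small enough for Lemma \ref{Lem:shrink} and Proposition \ref{Prop:period}. The latter provides the period required in Proposition \ref{Prop:criterion}, so an oblique polar line meets $(\lambda_0,\mu_0)+\ZZ^2$. Lemma \ref{Lem:shift} concludes the proof.
\end{proof}

\begin{Cor}\label{Cor:BM}
In the setting of Barlet and Maire recalled in the Introduction, assume only {\rm(b)} and {\rm(c)}. Then there is an integer $l\in[1,k-1]$ such that, for every large $j\in\NN$, an oblique polar line passes through $(\lambda_0-j,-l/k)$.
\end{Cor}

\begin{proof}
The branch $S_0$ of the critical locus lies in $\{f=0\}$ and not in $\{t=0\}$. The eigenvalues of $T$ are roots of unity by the monodromy theorem, so $\lambda_0$ is real. Since $d$ is invertible modulo $k$ and $\zeta\ne1$ is a $k$-th root of unity, there is $l\in[1,k-1]$ with $e^{-2\pi idl/k}=\zeta$. Apply Theorem \ref{Thm:main} with $\mu_0=-l/k$.
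\end{proof}

\begin{Rem}
Condition (b) does not depend on the orientation conventions for $T$ and $\Theta$. Indeed these maps are real, so their joint spectrum is stable under complex conjugation, and $\zeta^{-1}$ is again a primitive $k$-th root of unity.
\end{Rem}

\begin{Rem}
The hypothesis $\mu_0\notin\ZZ$ cannot be dropped from Theorem \ref{Thm:main}. For $f=x^2+y^2$ in $\CC^3$ and $S_0$ the $t$-axis, (\ref{E:hyp}) holds with $\lambda_0=\mu_0=0$, but the variables separate and there is no oblique pole.
\end{Rem}

\section{Examples}

\begin{Ex}
$n=2$, $f(x,y,t)=tx^2-y^3$. For large $j$, an oblique polar line passes through $(-5/6-j,-1/2)$. This function is Example 5.1 of \cite{BM}, where it needs a separate argument because (d) fails.
\end{Ex}

\begin{proof}
Take for $S_0$ the $t$-axis, so that $d=1$. The transversal singularity is a cusp, its Milnor fibre is a punctured elliptic curve, and $T$ has the eigenvalues $e^{\pm2\pi i/6}$ on $H$. The maps $(x,y,t)\mapsto(e^{-i\theta/2}x,y,e^{i\theta}t)$ preserve $f$. For $\theta=2\pi$ we obtain the elliptic involution $(x,y)\mapsto(-x,y)$, so $\Theta=-1$. Hence (\ref{E:hyp}) holds for $(\lambda_0,\mu_0)=(-5/6,-1/2)$.
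\end{proof}

\begin{Ex}
$n=2$, $f(x,y,t)=(t-x^2)^2+y^2$. For large $j$, an oblique polar line passes through $(-j,-1/2)$. Here $\Theta$ is the identity, so even (b) fails, and the pole is due to the ramification of $t$ on the critical locus.
\end{Ex}

\begin{proof}
Take $S_0=\{y=0,\ t=x^2\}$, so that $d=2$. In the coordinates $(x,y,z)$ with $z=t-x^2$ we have $f=y^2+z^2$. Hence $H$ is one dimensional and $T=\Theta=1$, and (\ref{E:hyp}) holds for $(\lambda_0,\mu_0)=(0,-1/2)$.
\end{proof}

\end{document}
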